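\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Topological complexity of aspherical manifolds and their finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed aspherical manifold has a finite cover whose topological complexity is twice its dimension, provided that its fundamental group is linear and has no non-trivial abelian normal subgroup. Nothing is assumed about curvature or about the tori in the manifold. More generally, a linear duality group of dimension $n$ has finite index subgroups of topological complexity at least $2n-h$, where $h$ is the largest cohomological dimension of a nilpotent normal subgroup. Two families of aspherical symplectic manifolds show that the cover cannot be omitted, and that abelian normal subgroups cannot be replaced by central ones. In particular, there are closed aspherical $n$-manifolds all of whose finite covers admit no circle action and have topological complexity at most $n+12$.
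\end{abstract}

\maketitle

\section{Introduction}

The \emph{topological complexity} of a space $X$, introduced by M.~Farber in \cite{Farber}, counts the continuous rules needed to plan motions in $X$. In the reduced convention, $\TC(X)$ is the least $t$ such that $X\times X$ is a union of $t+1$ open sets, on each of which a path from $x$ to $y$ can be chosen continuously in $(x,y)$. For a connected CW complex it is related to the Lusternik--Schnirelmann category by
\[
\cat(X)\le \TC(X)\le 2\dim X.
\]

If $X$ is aspherical, both invariants depend only on $\pi=\pi_1(X)$, and we write $\TC(\pi)=\TC(X)$. The category is then the cohomological dimension $\cd(\pi)$. Determining $\TC(\pi)$ is a problem posed by Farber in \cite{FarberSurvey}. For a closed aspherical $n$-manifold $M$ we have $n\le\TC(M)\le 2n$, and the first question is when the upper bound is attained.

The usual sufficient conditions restrict the tori in $M$. A closed manifold $M$ with a closed $2$-form $\omega$ whose top power has nonzero integral is called \emph{$c$-symplectically atoroidal} if $\omega$ integrates to zero over every map $T^2\to M$. M.~Grant and S.~Mescher obtained the following result.

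\begin{theorem}[{\cite[Theorem 1.2]{GM}}]
A $c$-symplectically atoroidal manifold $M$ satisfies $\TC(M)=2\dim M$.
\end{theorem}

See \cite{SS,Orita} for extensions. Building on work of Farber and Mescher \cite{FM}, A.~Dranishnikov \cite{Dr2} proved that $\TC(\pi)=2\cd(\pi)$ for non-elementary torsion-free hyperbolic groups, and K.~Li \cite{Li} treated certain toral relatively hyperbolic groups. For a group with a finite classifying space, it is shown in \cite{EFMO} that $2\cd(\pi)-\TC(\pi)$ is at most the largest cohomological dimension of the centralizer of a non-trivial element. That bound says little when centralizers are large.

In the other direction, Grant \cite{Grant} showed that free actions of connected Lie groups, and central subgroups of $\pi$, give improved upper bounds. This led to the idea, raised again in \cite{GM}, that it is symmetry which lowers the topological complexity of a manifold. For closed aspherical manifolds symmetry has an algebraic trace: a non-trivial circle action forces $\pi$ to have non-trivial centre \cite{CR}, and a fibration with torus fibres gives an abelian normal subgroup.

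We prove a form of this principle for all linear fundamental groups, and show that its two natural strengthenings are false. A group is \emph{linear} if it embeds in $\GL_N(k)$ for some $N$ and some field $k$. Manifolds and covers are connected.

\begin{theorem}\label{ThmMain}
Let $M$ be a closed aspherical manifold whose fundamental group is linear and has no non-trivial abelian normal subgroup. Then every finite cover of $M$ has a further finite cover $M'$ with $\TC(M')=2\dim M$.
\end{theorem}

This is a special case of a statement about groups. Recall from \cite{BE} that $\pi$ is a \emph{duality group of dimension $n$} if it is of type $FP$ and $H^*(\pi;\ZZ\pi)$ is torsion-free and concentrated in degree $n$. Fundamental groups of closed aspherical $n$-manifolds are examples. Put
\[
h(\pi)=\max\{\cd(F)\mid F\text{ is a nilpotent normal subgroup of }\pi\}.
\]

\begin{theorem}\label{ThmGroups}
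Let $\pi$ be a linear duality group of dimension $n\geq1$. Then every finite index subgroup of $\pi$ contains a finite index subgroup $\pi'$ with
\[
\TC(\pi')\ge 2n-h(\pi).
\]
\end{theorem}

One might hope that $M$ itself has maximal topological complexity in Theorem \ref{ThmMain}. This fails in every dimension $n\ge5$.

\begin{theorem}\label{ThmSurf}
For every $n\ge4$ there is a closed $n$-manifold $M$, a surface bundle over $T^{n-2}$, which satisfies the hypotheses of Theorem \ref{ThmMain} and has $\TC(M)=n+4$. It carries a metric of non-positive sectional curvature, and it is symplectic if $n$ is even.
\end{theorem}

Dranishnikov \cite{Dr1} observed that a covering space can have larger topological complexity than its base. Theorems \ref{ThmMain} and \ref{ThmSurf} show that for finite covers of closed aspherical manifolds the ratio can approach $2$, which is the largest value allowed by the general bounds.

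One might also hope that it suffices to exclude circle actions on all finite covers. This fails as well.

\begin{theorem}\label{ThmTorus}
For every even $n\ge6$ there is a closed aspherical symplectic $n$-manifold $M$ with linear fundamental group, such that for every finite cover $M'$ the group $\pi_1(M')$ has trivial centre and $\TC(M')\le n+12$.
\end{theorem}

These manifolds have $h(\pi)=n-2$. So even among groups whose finite index subgroups are all centreless, there are examples of arbitrarily large dimension for which Theorem \ref{ThmGroups} is sharp up to an additive constant.

As in \cite{GM}, our lower bounds come from the $\TC$-weight of a cohomology class. The link between weights and centralizers goes back to \cite{FM,Dr2,EFMO}. The new point is that large centralizers can be tolerated. Given a surjection $\pi\to(\ZZ/p)^2$, we use a nonzero class of degree two on $\pi\times\pi$ to discard the centralizers of all subgroups that do not surject. Duality then moves this class into the top degree. For a linear group, a congruence argument produces a finite index subgroup in which only the centralizers of generic \emph{pairs} of elements remain, and these are small. We do not know whether linearity can be weakened to residual finiteness.

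Section \ref{SecWeight} recalls weights and describes them for aspherical spaces. Section \ref{SecDuality} gives a lower bound valid for all duality groups, from which Theorems \ref{ThmMain} and \ref{ThmGroups} are deduced in Section \ref{SecLinear}. Theorems \ref{ThmSurf} and \ref{ThmTorus} are proved in Section \ref{SecLocal}. Section \ref{SecAppl} contains further computations, including some for manifolds that need not be aspherical.

\section{The $\TC$-weight and joins of a group}\label{SecWeight}

We use the following description of the weight introduced by Farber and Grant \cite{FG1,FG2}.

\begin{definition}
Let $A$ be a local coefficient system on $X\times X$. A class $u\in H^*(X\times X;A)$ satisfies $\wgt(u)\ge k$ if it pulls back to zero on the total space of the $k$-fold fibrewise join of the free path fibration.
\end{definition}

Weight is superadditive under cup products, and $\TC(X)\ge\wgt(u)$ whenever $u\ne0$. For a map $g:Y\to X$ we have $\wgt((g\times g)^*u)\ge\wgt(u)$, since $g$ induces a map of fibrewise joins.

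Let $\pi$ be a countable group. The group $\Gamma=\pi\times\pi$ acts on the set $\pi$ by $(a,b)\cdot g=agb^{-1}$. Let
\[
J_t=\pi*\dots*\pi\qquad(t+1\text{ factors}).
\]
This is a $t$-dimensional simplicial complex on which $\Gamma$ acts, and the stabilizer of a simplex fixes it pointwise. For $X=K(\pi,1)$ the free path fibration is equivalent to the covering $E\Gamma\times_\Gamma\pi\to B\Gamma$. Its $(t+1)$-fold fibrewise join is therefore $E\Gamma\times_\Gamma J_t\to B\Gamma$. This gives the following known statement, see \cite[Sections 2 and 3]{FGLO}. We write $H^*_\Gamma(Y;A)=H^*(E\Gamma\times_\Gamma Y;A)$, and say that $u\in H^*(\Gamma;A)$ \emph{vanishes on} a $\Gamma$-space $Y$ if its image in $H^*_\Gamma(Y;A)$ is zero.

\begin{prop}\label{PropJoin}
We have $\TC(\pi)\le t$ if and only if there is a $\Gamma$-map $E\Gamma\to J_t$. A class $u\in H^*(\Gamma;A)$ has $\wgt(u)\ge t+1$ if and only if it vanishes on $J_t$.
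\end{prop}

Let $\sigma$ be a simplex of $J_t$ with vertices $g_0,\dots,g_r\in\pi$. An element $(a,b)$ fixes $\sigma$ exactly when $a=g_ibg_i^{-1}$ for all $i$. Projection to the second factor therefore identifies the stabilizer with a centralizer:
\begin{equation}\label{EqStab}
\Gamma_\sigma\cong C_\pi(K_\sigma),\qquad K_\sigma=\langle g_0^{-1}g_1,\dots,g_0^{-1}g_r\rangle.
\end{equation}

\begin{prop}\label{PropRel}
Let $J'\subset J_t$ be an invariant subcomplex such that $\cd(\Gamma_\sigma)\le z$ for every simplex $\sigma$ not in $J'$. If $u\in H^m(\Gamma;A)$ vanishes on $J'$ and $m>t+z$, then $u$ vanishes on $J_t$.
\end{prop}
\begin{proof}
The skeletal filtration gives a spectral sequence \cite[VII.7]{Brown}
\[
E_1^{r,s}=\prod_\sigma H^s(\Gamma_\sigma;A)\Longrightarrow H^{r+s}_\Gamma(J_t,J';A),
\]
where $\sigma$ runs over orbit representatives of the $r$-simplices not in $J'$. These terms vanish unless $r\le t$ and $s\le z$. Hence $H^m_\Gamma(J_t,J';A)=0$, and $H^m_\Gamma(J_t;A)\to H^m_\Gamma(J';A)$ is injective.
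\end{proof}

\section{Classes of large weight for duality groups}\label{SecDuality}

In this section $p$ is a prime, $V=(\ZZ/p)^j$ with $0\le j\le2$, and $f:\pi\to V$ is a surjective homomorphism. Define
\[
\bar f:\Gamma\to V,\qquad \bar f(a,b)=f(a)-f(b).
\]
The cup product of the $j$ coordinate functions is a class in $H^j(V;\ZZ/p)$, equal to $1$ if $j=0$. Let $\kappa\in H^j(V;\QQ/\ZZ)$ be its image under the inclusion $\ZZ/p\subset\QQ/\ZZ$, and put
\[
\theta=\bar f^*\kappa\in H^j(\Gamma;\QQ/\ZZ).
\]
Let $J_t^f\subset J_t$ consist of the simplices whose vertices are mapped by $f$ into a proper affine subspace of $V$. This is an invariant subcomplex, because $f(\gamma\cdot g)=f(g)+\bar f(\gamma)$.

\begin{lemma}\label{LemTheta}
The class $\theta$ has order $p$ and vanishes on $J_t^f$ for every $t$.
\end{lemma}
\begin{proof}
Clearly $p\theta=0$. Suppose $j=2$, and let $g_1,g_2\in\pi$ map to the standard basis of $V$. The elements $(g_1,1)$ and $(1,g_2^{-1})$ commute. They define a homomorphism $\ZZ^2\to\Gamma$ whose composite with $\bar f$ is reduction modulo $p$. The pullback of $\theta$ to $\ZZ^2$ takes the value $\pm1/p$ on the fundamental class, so $\theta\ne0$. For $j\le1$ it is immediate that $\theta\ne0$.

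Let $Y$ be the order complex of the poset of non-empty proper affine subspaces of $V$, with $V$ acting by translations. Sending a simplex to the affine span of the images of its vertices defines an $\bar f$-equivariant map from the barycentric subdivision of $J^f_t$ to $Y$. It therefore suffices to show that $H^j_V(Y;\QQ/\ZZ)=0$.

If $j=0$ then $Y$ is empty, and if $j=1$ then $Y$ is a single free orbit. If $j=2$ then $Y$ is the incidence graph of the points and lines of the affine plane. Its quotient by $V$ is a star with $p+1$ leaves. The centre and the edges have trivial stabilizers, and the leaves have stabilizers of order $p$. Thus $EV\times_VY$ is homotopy equivalent to a wedge of $p+1$ copies of $B(\ZZ/p)$. The claim follows from $H^2(\ZZ/p;\QQ/\ZZ)=0$.
\end{proof}

The degree of $\theta$ is too small for Proposition \ref{PropRel} to be useful. In a duality group it can be raised.

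\begin{lemma}\label{LemShift}
Let $\Gamma$ be a duality group of dimension $m$, and let $\theta\in H^j(\Gamma;A_0)$ with $j\le m$. Then there are a $\Gamma$-module $A$ and a class $u\in H^m(\Gamma;A)$, of the same order as $\theta$, which vanishes on every $\Gamma$-space on which $\theta$ vanishes.
\end{lemma}
\begin{proof}
Choose exact sequences $0\to A_{i+1}\to P_i\to A_i\to0$ with $P_i$ free over $\ZZ\Gamma$. Since $\Gamma$ is of type $FP$, its cohomology commutes with direct sums, so $H^s(\Gamma;P_i)=0$ for $s<m$. The connecting homomorphisms
\[
H^j(\Gamma;A_0)\to H^{j+1}(\Gamma;A_1)\to\dots\to H^m(\Gamma;A_{m-j})
\]
are therefore injective. Let $u$ be the image of $\theta$. The last assertion holds because connecting homomorphisms commute with pullback along $E\Gamma\times_\Gamma Y\to B\Gamma$.
\end{proof}

\begin{theorem}\label{ThmCrit}
Let $\pi$ be a duality group of dimension $n\ge1$, and let $f:\pi\to V=(\ZZ/p)^j$ be surjective, where $j\le2$. Suppose that $z\le n$ and that
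\[
\cd(C_\pi(K))\le z\qquad\text{for every subgroup }K\le\pi\text{ with }f(K)=V.
\]
Then there is a class $u\in H^{2n}(\pi\times\pi;A)$, for some module $A$, which has order $p$ and weight at least $2n-z$. In particular, $\TC(\pi)\ge2n-z$.
\end{theorem}
\begin{proof}
The group $\Gamma=\pi\times\pi$ is a duality group of dimension $2n$. Put $t=2n-z-1$. Lemmas \ref{LemTheta} and \ref{LemShift} give a class $u$ of degree $2n$ and order $p$ which vanishes on $J_t^f$. If $\sigma$ is a simplex outside $J_t^f$, the images of its vertices span $V$ affinely, so $f(K_\sigma)=V$. By (\ref{EqStab}) we have $\cd(\Gamma_\sigma)\le z$. Proposition \ref{PropRel} shows that $u$ vanishes on $J_t$, and Proposition \ref{PropJoin} gives $\wgt(u)\ge t+1$.
\end{proof}

\section{Generic pairs in linear groups}\label{SecLinear}

To apply Theorem \ref{ThmCrit} we need to know the centralizer of a generic pair of elements. We use \cite{Borel} for standard facts on algebraic groups.

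\begin{prop}\label{PropGeneric}
Let $\bG$ be a connected linear algebraic group over an algebraically closed field. Let $\bF$ be the product of its centre and its unipotent radical $\mathbf U$. There is a non-empty Zariski open set $\Omega\subset\bG\times\bG$ such that for all $(x,y)\in\Omega$ the identity component of $C_\bG(x,y)$ lies in $\bF$.
\end{prop}
\begin{proof}
Fix a maximal torus $\mathbf T$, and a faithful representation in which $\mathbf T$ is diagonal. The centralizer of a subtorus of $\mathbf T$ is determined by which diagonal entries agree on that subtorus. Hence only finitely many proper subgroups $\mathbf H<\bG$ arise as such centralizers.

If a non-central torus commutes with $x$ and $y$, then for one of these subgroups $(x,y)$ lies in the image of
\[
\bG\times\mathbf H\times\mathbf H\to\bG\times\bG,\qquad(g,a,b)\mapsto(gag^{-1},gbg^{-1}).
\]
This map is constant on the orbits of a free action of $\mathbf H$. Its image thus has dimension at most $\dim\bG+\dim\mathbf H<2\dim\bG$. Moreover, the regular semisimple elements of the reductive group $\bG/\mathbf U$ form a dense open set. So there is a non-empty open set $\Omega$ of pairs $(x,y)$ such that
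\begin{enumerate}
\item every torus commuting with $x$ and $y$ is central in $\bG$;
\item the image of $x$ in $\bG/\mathbf U$ is regular semisimple.
\end{enumerate}
Let $\mathbf C$ be the identity component of the centralizer of such a pair. By (2), the image of $\mathbf C$ in $\bG/\mathbf U$ is a torus. Hence $\mathbf C$ is solvable and its unipotent radical lies in $\mathbf U$. A connected solvable group is the product of its unipotent radical and a maximal torus, and the latter is central by (1).
\end{proof}

We now force every subgroup that surjects onto a suitable $V$ to contain a pair from $\Omega$. The congruence subgroups used for this are the ones from the classical proof that finitely generated linear groups are virtually residually $p$, see \cite[Chapter 4]{Wehrfritz}.

\begin{prop}\label{PropCong}
Let $\pi\le\GL_N(k)$ be finitely generated and of finite cohomological dimension, and let $\pi_0\le\pi$ have finite index. Then there are a finite index subgroup $\pi'\le\pi_0$, a prime $p$ and a surjection $f:\pi'\to V=(\ZZ/p)^j$ with $j\le2$, such that
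\[
\cd(C_\pi(K))\le h(\pi)\qquad\text{for every }K\le\pi'\text{ with }f(K)=V.
\]
If $k$ has characteristic zero, $p$ can be chosen not to divide a given nonzero integer.
\end{prop}
\begin{proof}
Assume that $k$ is algebraically closed, and let $\bG$ be the identity component of the Zariski closure of $\pi$. Shrinking $\pi_0$, we may assume that $\pi_0\subset\bG$. Then every finite index subgroup of $\pi_0$ is Zariski dense in $\bG$.

Take $\bF$ and $\Omega$ from Proposition \ref{PropGeneric}. The group $\bF$ is nilpotent and normalized by $\pi$, so $\cd(\pi\cap\bF)\le h(\pi)$. If $(x,y)\in\Omega$, the centralizer $C_\pi(x,y)$ has a finite index subgroup contained in $\pi\cap\bF$. A group of finite cohomological dimension has the same dimension as its finite index subgroups. Therefore
\begin{equation}\label{EqGeneric}
\cd(C_\pi(x,y))\le h(\pi)\qquad\text{for all }(x,y)\in\Omega.
\end{equation}

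Choose a polynomial $P$ in the entries of two matrices which vanishes on $(\bG\times\bG)\setminus\Omega$ but not on all of $\bG\times\bG$. Let $R\subset k$ be a finitely generated subring containing the coefficients of $P$ and the entries of all elements of $\pi$. In characteristic zero we also adjoin the inverse of the given integer. Let $\mathfrak m\subset R$ be a maximal ideal. The field $R/\mathfrak m$ is finite, and we let $p$ be its characteristic. The groups
\[
\pi(c)=\ker\big[\pi_0\to\GL_N(R/\mathfrak m^c)\big]\qquad(c\ge1)
\]
have finite index, and $\pi(1)/\pi(c)$ is a finite $p$-group.

Since $\pi(1)$ is Zariski dense in $\bG$, there are $x,y\in\pi(1)$ with $P(x,y)\ne0$. By Krull's intersection theorem, $P(x,y)\notin\mathfrak m^c$ for some $c$. Put
\[
\pi'=\langle x,y\rangle\,\pi(c),\qquad Q=\pi'/\pi(c).
\]
Then $Q$ is a finite $p$-group generated by two elements. Its Frattini quotient $V$ is $(\ZZ/p)^j$ with $j\le2$. Let $f:\pi'\to V$ be the projection.

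Suppose that $f(K)=V$. By the Burnside basis theorem $K$ surjects onto $Q$, so it contains elements $x'\equiv x$ and $y'\equiv y$ modulo $\mathfrak m^c$. Then $P(x',y')\equiv P(x,y)\not\equiv0$, and hence $(x',y')\in\Omega$. As $C_\pi(K)\subset C_\pi(x',y')$, the claim follows from (\ref{EqGeneric}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGroups}]
A duality group of dimension $n$ is finitely generated and has cohomological dimension $n$. Its finite index subgroups are again duality groups of dimension $n$. Apply Theorem \ref{ThmCrit} with $z=h(\pi)$ to the surjection given by Proposition \ref{PropCong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The centre of a non-trivial nilpotent normal subgroup is a non-trivial abelian normal subgroup. So the hypothesis gives $h(\pi_1(M))=0$. Theorem \ref{ThmGroups} and the dimensional upper bound complete the proof.
\end{proof}

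\section{Local symmetry and two families of symplectic manifolds}\label{SecLocal}

Grant's upper bound in \cite{Grant} is obtained by dividing $\pi\times\pi$ by a diagonal copy of the centre. We divide instead by subgroups that vary from place to place, in the spirit of the local torus actions of Cheeger and Gromov \cite{CG}. The proof adapts the standard procedure of replacing cells by classifying spaces, as in \cite{LW}.

\begin{prop}\label{PropUpper}
Let $\Gamma=\pi\times\pi$ act cellularly on a contractible regular CW complex $X$, so that the stabilizer $\Gamma_\sigma$ of each cell fixes it pointwise. Suppose given subgroups $L_\sigma\le\Gamma_\sigma$ such that
\begin{enumerate}
\item $\gamma L_\sigma\gamma^{-1}=L_{\gamma\sigma}$ for all $\gamma\in\Gamma$;
\item $L_\tau\subset L_\sigma$ whenever $\sigma$ is a face of $\tau$;
\item $L_\sigma$ is conjugate in $\Gamma$ to a subgroup of the diagonal;
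\item $\Gamma_\sigma/L_\sigma$ has a classifying space of dimension at most $t-\dim\sigma$.
\end{enumerate}
Then $\TC(\pi)\le t$.
\end{prop}
\begin{proof}
We construct a $\Gamma$-CW complex $P$ of dimension at most $t$ and a $\Gamma$-map $q:P\to X$ with two properties. Points over the open cell $\sigma$ have stabilizer $L_\sigma$, and $q^{-1}(Y)\to Y$ is a non-equivariant homotopy equivalence for every subcomplex $Y$.

Suppose this is done over the $(i-1)$-skeleton. Let $\tau$ represent an orbit of closed $i$-cells, put $Q=\Gamma_\tau/L_\tau$, and choose $EQ$ of dimension at most $t-i$. By (2), the action of $\Gamma_\tau$ on $q^{-1}(\partial\tau)$ factors through $Q$. The $Q$-complex $EQ\times\partial\tau$ is free, and $q^{-1}(\partial\tau)\to\partial\tau$ is a homotopy equivalence. Hence the projection to $\partial\tau$ lifts, up to $Q$-homotopy, to a cellular $Q$-map
\[
\alpha:EQ\times\partial\tau\to q^{-1}(\partial\tau).
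\]
Attach $\Gamma\times_{\Gamma_\tau}(EQ\times\tau)$ along $\alpha$. Extend $q$ by coning $q\circ\alpha$ in the variable $\tau$. The gluing lemma for homotopy equivalences shows that the two properties persist.

The complex $P$ is contractible, so there is a $\Gamma$-map $E\Gamma\to P$. By (3), each $L_\sigma$ fixes an element of $\pi$. Its fixed set in $J_t$ is then a join of $t+1$ non-empty sets, which is $(t-1)$-connected. Since $\dim P\le t$, a $\Gamma$-map $P\to J_t$ can be built cell by cell. Now apply Proposition \ref{PropJoin}.
\end{proof}

\subsection*{Surface bundles over tori}
Let $d=n-2\ge2$. Take compact connected oriented surfaces $\Sigma_0,\dots,\Sigma_d$ of negative Euler characteristic. The surface $\Sigma_0$ has $2d$ boundary circles $a_1,b_1,\dots,a_d,b_d$, and for $j\ge1$ the surface $\Sigma_j$ has two, $a_j'$ and $b_j'$. Parametrize these circles by $\RR/\ZZ$, giving $a_j,b_j'$ the boundary orientation and $b_j,a_j'$ the opposite one. With $T^d=(\RR/\ZZ)^d$, let $M$ be obtained from the pieces $\Sigma_j\times T^d$ by the identifications
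\[
(a_j(\vartheta),s)\sim(a_j'(\vartheta+s_j),s),\qquad(b_j(\vartheta),s)\sim(b_j'(\vartheta+s_j),s).
\]
Then $M\to T^d$ is an oriented bundle whose fibre $\Sigma$ is a closed surface of genus at least two. In particular $M$ is aspherical. For even $d$ it is symplectic by Thurston's theorem \cite{Thurston}. Write $\pi=\pi_1(M)$, and let $\pr:\pi\to\ZZ^d$ be the projection.

\begin{lemma}\label{LemCox}
The group $\pi$ has no non-trivial abelian normal subgroup, and $M$ carries a metric of non-positive curvature. For suitable surfaces $\Sigma_j$, the group $\pi$ is linear.
\end{lemma}
\begin{proof}
The monodromy along the $j$-th circle of $T^d$ is a product of opposite Dehn twists about $a_j$ and $b_j$. These $2d$ curves are disjoint, essential and pairwise non-isotopic. So $\ZZ^d\to\mathrm{Out}(\pi_1(\Sigma))$ is injective, and $\pi_1(\Sigma)$ has trivial centralizer in $\pi$. An abelian normal subgroup of $\pi$ meets $\pi_1(\Sigma)$ trivially, hence centralizes it, hence is trivial.

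Next we change coordinates. Choose $\lambda_j:\Sigma_0\to\RR/\ZZ$ equal to the parameter on $a_j$ and $b_j$, and zero on the other boundary circles. Choose $\mu_j:\Sigma_j\to\RR/\ZZ$ equal to the parameter on $a_j'$ and $b_j'$. Both exist because their total degree on the oriented boundary is zero. On $\Sigma_0\times T^d$ replace every $s_j$ by $s_j+\lambda_j$. On $\Sigma_j\times T^d$ replace the single coordinate $s_j$ by $\mu_j-s_j$. In the new coordinates, each gluing map of index $j$ interchanges the boundary parameter with the $j$-th torus coordinate and fixes the others, as in Gromov's graph manifolds \cite{Gromov}. Give each surface a non-positively curved metric which is a product near the boundary, with boundary circles of length one. The product metrics on the pieces then fit together.

For linearity, let $D_m$ be a right-angled hyperbolic $5m$-gon. Call every fifth side free, and regard the other sides as mirrors. Going round $D_m$, label the mirrors alternately by the two generators of $(\ZZ/2)^2$. This defines a fourfold orbifold cover of $D_m$ by an orientable surface of Euler characteristic $4-5m$. The two mirrors adjacent to a free side have different labels, so there is one boundary circle over each free side. The genus is therefore $2m-1\geq1$, and the surface has a connected double cover which is trivial over the boundary. Take this double cover as $\Sigma_0$ for $m=d$, and as $\Sigma_j$ for $m=1$ and $j\ge1$. Let $a_j,b_j$ be the two circles over the $j$-th free side of $D_d$.

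Identify each free side with the interval $I$ having mirror ends. We may parametrize the boundary circles so that they cover $I$ by the fourfold folding map $\vartheta\mapsto4\,\mathrm{dist}(\vartheta,\frac12\ZZ)$. This function is even, so either orientation is allowed. Using the same folding on the new torus coordinates gives orbifold coverings
\[
\Sigma_0\times T^d\to D_d\times I^d,\qquad\Sigma_j\times T^d\to D_1\times I^d,
\]
compatible with the interchanges of coordinates. They assemble to a covering $M\to O$, where $O$ is obtained from $D_d\times I^d$ by attaching a copy of $D_1\times I^d$ along each of its $d$ free facets. The orbifold fundamental group of $O$ is an iterated amalgam of right-angled Coxeter groups along subgroups generated by standard generators. It is therefore a right-angled Coxeter group, and so is linear \cite{Davis}. It contains $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSurf}]
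By Lemma \ref{LemCox} it remains to show that $\TC(M)=d+6$. We return to the original coordinates. Let $\mathcal T$ be the Bass--Serre tree of the decomposition of $M$. A vertex has \emph{type $j$} if it corresponds to $\Sigma_j\times T^d$. An edge of type $j\geq1$ joins vertices of types $0$ and $j$.

A vertex stabilizer is $\pi_v\cong\pi_1(\Sigma_j)\times\ZZ^d$, and $\pr$ maps its centre $Z_v$ isomorphically onto $\ZZ^d$. We use two facts.
\begin{enumerate}
\item[(a)] If $v,v'$ are the ends of an edge of type $j$, then $\pr(Z_v\cap Z_{v'})=\{s\in\ZZ^d\mid s_j=0\}$. This is read off from the gluing maps.
\item[(b)] An element fixing two distinct edges at $v$ lies in $Z_v$. Indeed, in the fundamental group of a compact hyperbolic surface, the stabilizers of distinct boundary lines of the universal cover intersect trivially.
\end{enumerate}

For the upper bound, put $A_v=Z_v$ if $v$ has type $0$. For an edge $e$ from such a vertex $v$ to a vertex $v'$ of type $j$, put $A_e=A_{v'}=Z_v\cap Z_{v'}$. By (a), the group $A_{v'}$ does not depend on $e$. For a cell $c\times c'$ of $X=\mathcal T\times\mathcal T$ let
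\[
L_{c\times c'}=\{(a,a')\in A_c\times A_{c'}\mid\pr(a)=\pr(a')\}.
\]
Conditions (1) and (2) of Proposition \ref{PropUpper} are clear. For (3), choose vertices $v,w$ of type $0$ with $A_c\subset Z_v$ and $A_{c'}\subset Z_w$, and choose $g\in\pi$ with $gw=v$. If $(a,a')\in L_{c\times c'}$, then $a$ and $ga'g^{-1}$ are elements of $Z_v$ with the same projection, so they are equal.

The stabilizer of $c\times c'$ has the form $F\times F'\times\ZZ^{2d}$ with $F,F'$ free, possibly cyclic. The group $L_{c\times c'}$ is a direct summand of $\ZZ^{2d}$ of rank at least $d-2$. So the quotient has a classifying space of dimension at most $2+2d-(d-2)=d+4$. Since $\dim X=2$, we obtain $\TC(M)\le d+6$.

For the lower bound, fix a prime $p$. Let $f=(f_1,f_2):\pi\to V=(\ZZ/p)^2$ be given by intersection numbers with $a_1\times T^d$ and $a_2\times T^d$. It is surjective, because the complement of these two hypersurfaces is connected. It vanishes on all vertex stabilizers. Suppose that $f(K)=V$ and let $g\in C_\pi(K)$.

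If $g$ acted hyperbolically on $\mathcal T$, then $K$ would act on its axis by translations. The kernel of this action is killed by $f$, so $f(K)$ would be cyclic. Hence $g$ fixes a non-empty subtree. This subtree is $K$-invariant, so it contains the axis of every hyperbolic element of $K$.

For $j=1,2$ choose $k_j\in K$ with $f_j(k_j)\ne0$. Then $k_j$ is hyperbolic and its axis contains an edge of type $j$, with ends $v_j,v_j'$ say. By (b), every $g\in C_\pi(K)$ lies in $Z_{v_j}\cap Z_{v_j'}$. By (a), $\pr$ embeds $C_\pi(K)$ in $\{s\mid s_1=s_2=0\}\cong\ZZ^{d-2}$. Theorem \ref{ThmCrit} now gives $\TC(M)\ge2(d+2)-(d-2)=d+6$.
\end{proof}

\subsection*{Torus bundles over surfaces}
For the second family we use a monodromy group which has no finite orbit of nonzero vectors, although any four of its elements fix a subspace of small codimension.

\begin{proof}[Proof of Theorem \ref{ThmTorus}]
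Let $k=n-2$, and let $H=\ZZ^k$ carry the standard symplectic form $\omega$. Write $H=W\oplus H_0\oplus W^*$, where $W$ and $W^*$ are dual isotropic summands of rank two and $H_0$ is their orthogonal complement. Put
\[
\Lambda=\{g\in\mathrm{Sp}(H)\mid gW=W\text{ and }g\text{ acts trivially on }W^\perp/W\}.
\]
This group maps onto $\GL(W)$ with finitely generated nilpotent kernel, so it is finitely generated.

No finite index subgroup $\Lambda'\le\Lambda$ fixes a vector $v\ne0$. To see this, extend a hyperbolic matrix on $W$ by its inverse transpose on $W^*$ and by the identity on $H_0$. A power of this element lies in $\Lambda'$, which forces $v\in H_0$. Now choose $u\in H_0$ with $\omega(u,v)\ne0$, and $w\in W\setminus\{0\}$. The maps
\[
x\mapsto x+m\big(\omega(u,x)w+\omega(w,x)u\big)\qquad(m\in\ZZ)
\]
form an infinite cyclic subgroup of $\Lambda$, and they move $v$ whenever $m\ne0$.

Choose a closed oriented surface $B$ of genus at least two with a surjection $\rho:\pi_1(B)\to\Lambda$. Let $M\to B$ be the associated flat $T^k$-bundle. It is aspherical, and the sum of the fibrewise form $\omega$ and an area form on $B$ is symplectic. The group $\pi=H\rtimes\pi_1(B)$ embeds in $\GL_{k+1}(\ZZ)\times\pi_1(B)$, so it is linear. Every nilpotent normal subgroup lies in $H$, so $h(\pi)=k$.

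Let $\pi'\le\pi$ have finite index. Put $H'=\pi'\cap H$, and let $Q$ be the image of $\pi'$ in $\pi_1(B)$. The surface group $Q$ has trivial centre. So a central element of $\pi'$ is a vector of $H'$ fixed by $\rho(Q)$, and is therefore trivial.

Let $\Gamma=\pi'\times\pi'$ act through $Q\times Q$ on $X=\widetilde B\times\widetilde B$, with a triangulation lifted from the quotient. Every simplex has stabilizer $H'\times H'$. Since $Q\times Q$ acts freely, we can assign to each vertex $x$ an element $g_x\in\rho(Q)$ so that
\[
g_{(q,q')x}=\rho(q)\,g_x\,\rho(q')^{-1}.
\]
For a simplex $\sigma$ let
\[
L_\sigma=\{(v',v)\in H'\times H'\mid v'=g_xv\text{ for every vertex }x\text{ of }\sigma\}.
\]
Conditions (1) and (2) of Proposition \ref{PropUpper} hold by construction. Condition (3) holds because $g_x$ is conjugation by an element of $\pi'$.

Let $x_0,\dots,x_r$ be the vertices of $\sigma$, so that $r\le4$. Each map $g_{x_0}^{-1}g_{x_i}-1$ sends $W^\perp$, of rank $k-2$, into $W$, of rank $2$. The common kernel of these maps therefore has rank at least $k-2-2r\ge k-10$. Thus $(H'\times H')/L_\sigma$ has rank at most $k+10$. It is free abelian, since $L_\sigma$ is defined by linear equations. Proposition \ref{PropUpper} gives $\TC(\pi')\le(k+10)+4=n+12$.
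\end{proof}

\section{Applications}\label{SecAppl}

Linearity is known for subgroups of Coxeter groups \cite{Davis} and for fundamental groups of compact virtually special cube complexes \cite{HW}. Theorem \ref{ThmGroups} thus applies to every closed aspherical manifold with such a fundamental group. In non-positive curvature it gives an exact value.

\begin{cor}
Let $M$ be a closed $n$-manifold of non-positive sectional curvature with linear fundamental group. Let $k$ be the dimension of the Euclidean de Rham factor of its universal cover. Then every finite cover of $M$ has a further finite cover $M'$ with $\TC(M')=2n-k$.
\end{cor}
\begin{proof}
By a theorem of Eberlein \cite{Eberlein}, a finite cover of $M$ is diffeomorphic to $T^k\times M_0$, where $G=\pi_1(M_0)$ has no non-trivial abelian normal subgroup. So $h(\ZZ^k\times G)=k$, and Theorem \ref{ThmGroups} gives the required subgroups $\pi'\le\ZZ^k\times G$ with $\TC(\pi')\ge2n-k$.

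The homomorphism $\pi'\times\pi'\to\ZZ^k\times G\times G$ sending $((a,g),(b,g'))$ to $(a-b,g,g')$ has its kernel in the diagonal. Its target has a classifying space of dimension $2n-k$. Proposition \ref{PropUpper}, with $X$ a point, gives the reverse inequality.
\end{proof}

Because our bound comes from a class of known weight and order, it passes to other manifolds. The next statement parallels the results on maps of nonzero degree and on surface bundles in \cite[Section 5]{GM}.

\begin{cor}
Let $M$ be a closed oriented aspherical manifold of positive dimension whose fundamental group is linear over $\CC$ and has no non-trivial abelian normal subgroup. Let $N$ be either
\begin{enumerate}
\item a closed oriented manifold with a map $N\to M$ of nonzero degree, or
\item the total space of an oriented bundle over $M$ whose fibre is a closed surface of genus at least two.
\end{enumerate}
Then $N$ has a finite cover $N'$ with $\TC(N')=2\dim N$.
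\end{cor}
\begin{proof}
Let $n=\dim M$. In case (1), first replace $M$ by a finite cover so that the map is surjective on fundamental groups, and let $\delta$ be its degree. In case (2), let $\delta$ be the Euler characteristic of the fibre. Proposition \ref{PropCong} and Theorem \ref{ThmCrit} give a finite cover $M'$ and a class $u\in H^{2n}(M'\times M';A)$ of weight $2n$, whose order is a prime not dividing $2\delta$. Let $g:N'\to M'$ be the pullback of $N\to M$, and put $u'=(g\times g)^*u$.

In case (1) the Gysin map sends $u'$ to $\pm\delta^2u\ne0$. Hence $\TC(N')\ge\wgt(u')\ge2n$.

In case (2) let $e\in H^2(N';\ZZ)$ be the Euler class along the fibres, and put $\bar e=1\times e-e\times1$. The class $e$ is bounded \cite{Morita}, so it vanishes on tori. The Mayer--Vietoris argument of \cite{GM}, carried out with singular cochains as in \cite{SS}, shows that the pullback of $\bar e$ to the twofold fibrewise join comes from an integral class of degree one on the free loop space. The periods of that class are the periods of $e$ on tori, so it is zero, and $\wgt(\bar e)\ge2$. Integration along the fibres sends $\bar e^2\cup u'$ to $-2\delta^2u\ne0$. Hence $\TC(N')\ge2n+4$.
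\end{proof}

Finally, Theorem \ref{ThmCrit} can be used without linearity and without passing to a cover.

\begin{cor}
Let $M$ be a closed aspherical manifold. Suppose that $\pi_1(M)$ has a surjection onto $(\ZZ/p)^2$ under which the centralizer of every non-trivial element has cyclic image. Then $\TC(M)=2\dim M$.

This holds in particular if $\pi_1(M)$ acts without inversions on a tree, every non-trivial element has bounded fixed set, and the quotient graph has first Betti number at least two.
\end{cor}
\begin{proof}
A subgroup mapping onto $(\ZZ/p)^2$ lies in no centralizer of a non-trivial element, so Theorem \ref{ThmCrit} applies with $z=0$. For the second statement, choose a surjection factoring through the fundamental group of the quotient graph. The centralizer of a non-trivial elliptic element preserves a non-empty bounded subtree, so it fixes a vertex and has trivial image. The centralizer of a hyperbolic element acts on its axis by translations, so it has cyclic image.
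\end{proof}

\end{document}
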